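\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\ppp}{\mathcal P}
\newcommand{\qq}{\mathcal Q}
\newcommand{\tor}{(\C^*)^2}
\newcommand{\rtor}{(\R^*)^2}
\newcommand{\ncl}{N^{\operatorname{irr}}}
\newcommand{\nr}{N^{\operatorname{irr}}_{\R}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Res}{\operatorname{Res}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exa}[lem]{Example}

\begin{document}

\title[Non-maximality on smooth toric surfaces]{Non-maximality of the real enumerative problem on smooth toric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

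\begin{abstract}
We bound from above the number of real irreducible curves of given genus and Newton polygon through an arbitrary generic configuration of real points. For every genus this yields smooth polarized toric surfaces on which at most $N^{0.99}$ of the $N$ complex solutions are real, however the points are chosen.

The proof compares a tropical lower bound for $N$ with an upper bound coming from Rolle's theorem on the moduli space of pointed curves.
\end{abstract}

\maketitle

\section{Introduction}
Fix an integer $g\ge0$ and a convex lattice polygon $\Delta\subset\R^2$ with $s$ lattice points on its boundary. A generic configuration $\qq\subset\tor$ of $s+g-1$ points lies on finitely many irreducible curves of genus $g$ with Newton polygon $\Delta$. Their number is denoted by $\ncl(g,\Delta)$. If $\qq\subset\rtor$, some of these curves are real. Their number $\nr(g,\Delta,\qq)$ depends on $\qq$. The problem is called \emph{maximal} if the two numbers agree for some $\qq$.

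Fulton \cite[\S7.2]{F} asked how many solutions of an enumerative problem can be real. Sottile \cite{S} raised this question for rational plane curves through $3d-1$ points. Klein's formula shows that not all flexes of a plane curve can be real, but for problems with independently movable conditions the answer has often been that all solutions can. This is so for the $3264$ conics \cite{RTV}, for Schubert problems on Grassmannians \cite{V}, and for conics meeting linear subspaces of $\pp^n$ \cite{BP}.

For curves on toric surfaces the known results mostly bound the real count from below. Mikhalkin's correspondence theorem \cite{M} computes $\ncl(g,\Delta)$, and it computes $\nr(g,\Delta,\qq)$ for configurations near the tropical limit. For instance, it gives $564$ real curves among the $620$ rational quartics. On toric del Pezzo surfaces Welschinger's invariants \cite{W} show that the real and complex counts of rational curves are asymptotically equivalent on the logarithmic scale, for every configuration \cite{IKS}. Neither method bounds the real count from above away from the tropical limit.

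There are elementary non-maximal examples on singular surfaces. For the triangle with vertices $(0,0)$, $(2,1)$, $(1,2)$ the three rational curves are permuted by cube roots of unity, and only one is real. The reason is that the normals to the sides generate a proper sublattice of $\Z^2$. This cannot happen for an ample class on a smooth toric surface. In that case, as far as we know, no non-maximal example was available.

Our main result is an inequality valid for every $g$, every $\Delta$ and every generic real $\qq$. If $\Delta$ has lattice width $w$, then
$$\nr(g,\Delta,\qq)\le s^{Cs}(2\Area\Delta)^{Cg}\,\frac{4^{k^2}}{w^{k}}\,\ncl(g,\Delta),\qquad 0\le k\le s-g-4,$$
where $C$ depends only on $g$. For certain smooth polarized toric surfaces, obtained by blowing up $\pp^2$, it gives
$$\nr(g,\Delta,\qq)\le \ncl(g,\Delta)^{0.99}\qquad\text{for all }\qq .$$
So maximality fails on smooth toric surfaces in every genus, and it fails even on the logarithmic scale. We do not settle Sottile's question for $\pp^2$ itself. There $w=s/3$ and the inequality says nothing.

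The real tool is Khovanskii's form of Rolle's theorem \cite{Kh}; see \cite{BS} for its sharpest classical use and \cite{BBS} for other sparse systems with few real zeros. In genus zero one can apply it to all $2s-4$ equations of the problem. The resulting bound is independent of the area, but it exceeds the complex count in our smooth examples. We apply it to the equations of only $k$ of the points, and count the remaining ones by intersection theory. In positive genus the equations are no longer explicit, so we work on the moduli space, where their logarithmic differentials have low degree.

Section~\ref{strop} constructs tropical curves of large multiplicity. Section~\ref{srolle} contains the Rolle argument, and Section~\ref{smod} puts the enumerative problem into the form which that argument requires. The theorems are formulated in Section~\ref{sstate}, and their proofs occupy Section~\ref{sproof}. The letter $C$ always denotes a constant which depends only on $g$ and may change from line to line.

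\section{Tropical curves of large multiplicity in $\R^2$}\label{strop}
\subsection{Widths of a polygon}
We assume that $\Delta$ has non-empty interior and put $A=2\Area(\Delta)\ge1$. Let $v_j=(a_j,b_j)$, $j=1,\dots,s$, be the primitive inward normals to the sides, each repeated according to the lattice length of its side. Then $\sum v_j=0$. For $v\in\R^2$ set
$$w(v)=\max_\Delta\langle v,\cdot\rangle-\min_\Delta\langle v,\cdot\rangle=\tfrac12\sum_j|v\wedge v_j| .$$
This is a norm. The \emph{lattice width} $w$ is its minimum on $\Z^2\smallsetminus\{0\}$. Put
$$X=\tfrac12\sum|a_j|,\qquad Y=\tfrac12\sum|b_j|,\qquad \Pi=XY,\qquad W_j=|a_j|Y+|b_j|X .$$

\begin{lem}\label{basis}
In a suitable basis of $\Z^2$ we have
$$w\le w(v_j)\le W_j\le 5w(v_j),\qquad W_j\le2\Pi,\qquad w\le\Pi\le19A .$$
\end{lem}
\begin{proof}
Note that $w(e_1)=Y$ and $w(e_2)=X$. Choose $e_1$ with $w(e_1)=w$, and complete it to a basis with $w(e_2)$ minimal. For real $t$ we get $w(e_2+te_1)\ge X-Y/2\ge X/2$. Hence every $v=(a,b)$ satisfies $|b|X\le2w(v)$ and $|a|Y\le3w(v)$.

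Since $w(\cdot)$ is the support function of $\Delta-\Delta$, this body contains a rectangle of area $4\Pi/25$. The difference body of a planar convex set has at most six times its area, so $\Pi\le19A$. The remaining inequalities are immediate.
\end{proof}
We fix such a basis. The enumerative numbers do not depend on it.

\subsection{A tree}
We use the terminology of \cite{M}. The multiplicity of a $3$-valent vertex is $|U\wedge U'|$, where $U,U'$ are the weighted direction vectors of two adjacent edges. The multiplicity of a curve is the product over its vertices.

\begin{lem}\label{tree}
After renumbering the $v_j$, there is a $3$-valent tropical tree with ends $-v_1,\dots,-v_s$ whose $s-2$ vertices have multiplicities at least $w(v_j)/s^3$, $j=3,\dots,s$. At the last vertex two weighted edge vectors $U_1,U_2$ satisfy
\begin{equation}\label{fat}
\max_i|v\wedge U_i|\ge w(v)/s^3\qquad\text{for all }v\in\R^2 .
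\end{equation}
\end{lem}
\begin{proof}
Let $D=|v_1\wedge v_2|$ be the largest of the numbers $|v_i\wedge v_j|$. We grow two branches with vectors $U_1,U_2$, starting from $v_1,v_2$. Attaching a vector $v$ to the $i$-th branch creates a vertex of multiplicity $|v\wedge U_i|$ and replaces $U_i$ by $U_i+v$. Put $\delta=|U_1\wedge U_2|$. We maintain the inequality
$$\delta\ge \frac{rD}{s-2},$$
where $r\ge1$ is the number of unattached vectors.

This inequality implies \eqref{fat}. Indeed, the absolute values of the two coordinates of any $v_l$ in the basis $U_1,U_2$ add up to at most $sD/\delta\le s^2$.

Suppose $r\ge2$. The unattached vectors add up to $-U_1-U_2$. So one of them, $v=\alpha U_1+\beta U_2$, has $\alpha+\beta\ge-2/r$. By symmetry we may assume $\beta\ge\alpha$, so that $\beta\ge-1/r$. Attaching $v$ to the first branch gives a vertex of multiplicity $|\beta|\delta$ and multiplies $\delta$ by $|1+\alpha|$. For the second branch these numbers are $|\alpha|\delta$ and $|1+\beta|$.

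If $\alpha\ge-1/r$, both choices preserve our inequality. We take the one of larger multiplicity, which is at least $w(v)/s^3$ by \eqref{fat}. If $\alpha<-1/r$, we take the second branch. The multiplicity is then at least $\delta/r\ge D/s\ge w(v)/s^2$.

When $r=1$, the remaining vector is $v=-U_1-U_2$. It meets the two branches at the last vertex, whose multiplicity is $\delta=\max_i|v\wedge U_i|$. Finally we reverse all directions.
\end{proof}

\subsection{Adding cycles}
\begin{prop}\label{lower}
If $w\ge3gs^3$, then
$$\ncl(g,\Delta)\ge s^{-3s}(2\Pi)^{-2-g}\prod_{j=1}^s w(v_j).$$
\end{prop}
\begin{proof}
Take the tree of Lemma~\ref{tree}. Suppose first that $g>0$. By \eqref{fat}, the triangle dual to the last vertex has lattice width at least $3g$. Cut it into $g^2$ congruent triangles similar to it. Each has lattice width at least $3>1+2/\sqrt3$, so it has an interior lattice point by Hurkens' theorem \cite{H}.

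Choose a convex triangulation whose vertices are the three corners and $g$ interior lattice points. Its dual is a $3$-valent tropical curve of genus $g$ with three ends. Insert it in place of the last vertex.

For every $g\ge 0$ we now have a connected $3$-valent parameterized curve of genus $g$ and degree $\Delta$, with no parallel edges at any vertex. Since $w(v_j)\le2\Pi$, its multiplicity is at least the asserted bound.

Mark a point on each of $s-1$ ends, and on each of $g$ edges whose removal leaves a tree. Cutting at the marked points leaves $s-1$ rays and a tree with one unbounded end. After a small displacement of the marked points the curve can be rebuilt in the same combinatorial type: moving towards the unbounded end, each vertex is the intersection of two non-parallel lines already constructed. So we may assume that the points are in tropical general position \cite[\S4.2]{M}.

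By the correspondence theorem \cite[Theorem 1]{M}, $\ncl(g,\Delta)$ is the sum of the multiplicities of all irreducible tropical curves of genus $g$ and degree $\Delta$ through these points. Our curve is one of them.
\end{proof}

\subsection{Wide smooth polygons}
\begin{exa}\label{fib}
Put $c_0=(1,0)$, $c_1=(0,1)$ and $c_{i+1}=c_i+c_{i-1}$. Let $P_r$, $r\ge2$, be the polygon with normals $\pm c_0,\dots,\pm c_r$ and all sides of lattice length one. Thus $s=2r+2$.

Its fan arises from the fan of $\pp^1\times\pp^1$ by successive blow-ups, and it refines the fan of $\pp^2$. So $P_r$ defines a very ample class on a smooth toric blow-up of $\pp^2$.
\end{exa}

\begin{lem}\label{fibw}
Let $\varphi=(1+\sqrt5)/2$. For $\Delta=P_r$ we have
$$w\ge\varphi^{r/2-1},\qquad w(v_j)\le s\varphi^r,\qquad A\le s^2\varphi^r.$$
\end{lem}
\begin{proof}
Here $w(v)=\sum_{i=0}^r|v\wedge c_i|$, and $|c_i\wedge c_j|$ is a Fibonacci number not exceeding $\varphi^r$. This gives the upper bounds.

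For $v=(a,b)\in\Z^2\smallsetminus\{0\}$ put $\ell_+(v)=a+\varphi b$ and $\ell_-(v)=a-b/\varphi$. Their product $a^2+ab-b^2$ is a non-zero integer. In each of the bases $c_0,c_1$ and $c_{r-1},c_r$, the absolute values of the coordinates of $v$ add up to at most $w(v)$. Since $\ell_-(c_i)=(-1/\varphi)^i$, we get $|\ell_+(v)|\le\varphi w(v)$ and $|\ell_-(v)|\le\varphi^{1-r}w(v)$. Multiply these two inequalities.
\end{proof}

\section{Rolle's theorem on real affine varieties}\label{srolle}
Let $V\subset\C^\nu$ be a smooth closed subvariety of pure dimension $d$ defined over $\R$. Let $f_1,\dots,f_d$ be real regular functions on $V$ without zeros.

\begin{defn}
The pair $(V,f)$ has \emph{complexity at most $E$}, where $E\ge\max(\nu,2)$, if there are real polynomial $1$-forms $\theta_1,\dots,\theta_\nu$ on $\C^\nu$, with coefficients of degree at most $E$, such that
\begin{itemize}
\item $\theta_i|_V=df_i/f_i$ for $i\le d$;
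\item $\theta_{d+1},\dots,\theta_\nu$ form a basis of the conormal space at every point of $V$.
\end{itemize}
\end{defn}
No bound is imposed on the degrees of $V$ or of the $f_i$. For a regular map $\phi:V\to\C^d$, let $\deg\phi$ be the number of points in a generic fiber. It bounds the number of points of any fiber at which $\phi$ is \'etale. The next lemma is Khovanskii's argument \cite{Kh}, stopped after $\kappa$ steps.

\begin{lem}\label{rolle}
Suppose that $(V,f)$ has complexity at most $E$. Let $S$ be a set of real points in one fiber of $f$, at which $f$ is \'etale. For $0\le\kappa\le d$ there are real polynomials $h_1,\dots,h_\kappa$ with $\deg h_l\le2^lE^2$ such that
$$\#S\le2^\kappa\deg(f_1,\dots,f_{d-\kappa},h_1,\dots,h_\kappa).$$
\end{lem}
\begin{proof}
Let $\NN(\phi)$ be the largest number of real \'etale points in a fiber of $\phi$. Suppose that each of $\phi_1,\dots,\phi_{d-1}$ is one of the $f_l$ or a real polynomial $h_l$. Let $\psi_1,\dots,\psi_{d-1}$ be the corresponding forms $\theta_l$ or $dh_l$. Define a polynomial $J$ by
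$$\theta_{d+1}\wedge\dots\wedge\theta_\nu\wedge\psi_1\wedge\dots\wedge\psi_{d-1}\wedge\theta_i=J\,dz_1\wedge\dots\wedge dz_\nu ,$$
and put $\rho=\sum z_l^2$. We claim that
\begin{equation}\label{step}
\NN(\phi_1,\dots,\phi_{d-1},f_i)\le\NN(\phi_1,\dots,\phi_{d-1},J)+\NN(\phi_1,\dots,\phi_{d-1},\rho).
\end{equation}

Take a fiber realizing the left-hand side. After a small perturbation, its points lie on a regular level set $\Gamma\subset V(\R)$ of $(\phi_1,\dots,\phi_{d-1})$. This is a smooth curve, closed in $\R^\nu$. The wedge product above defines a nowhere vanishing vector field $\xi$ on $\Gamma$ with $J=\xi\log|f_i|$.

On an arc between two consecutive points of the fiber, $f_i$ is non-constant and has equal values at the ends. So $J$ takes both signs there. Hence $J$ takes any sufficiently small regular value on each such arc. The number of points is at most the number of arcs plus the number of non-compact components of $\Gamma$. Each non-compact component meets a large sphere $\rho=\mathrm{const}$, which can be chosen transverse to $\Gamma$. This proves \eqref{step}.

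Apply \eqref{step} to $f_d,f_{d-1},\dots$ in turn, each time keeping the larger term on the right. The new polynomial satisfies $\deg h_l\le E^2+\sum_{l'<l}\deg h_{l'}$, which gives the degree bound.
\end{proof}

\section{Algebraic curves in $\tor$ and the moduli space}\label{smod}
\subsection{The enumerative problem}
Put $n=s+g-1$ and $d=2n-2$. We use Zariski's theorem for toric surfaces in characteristic zero, see \cite[Theorem 2.8]{T} and \cite[\S5.2]{M}. It says that irreducible curves of genus $g$ with Newton polygon $\Delta$ form a family of pure dimension $n$, whose general members are immersed and meet the toric boundary transversally in $s$ points.

Let $\qq=\{q_1,\dots,q_n\}$ be generic. After a translation, $q_1=(1,1)$. The normalization $\Sigma$ of a curve through $\qq$ carries distinct points $t_1,\dots,t_s,\tau_1,\dots,\tau_n$. Here $\tau_i$ is the unique preimage of $q_i$, and the coordinate functions $x,y$ have divisors $\sum a_jt_j$ and $\sum b_jt_j$. The forms $\omega_1=dx/x$ and $\omega_2=dy/y$ have no common zero.

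Let $V\subset\M_{g,s+n}$ be the closed locus where both divisors are principal. It is the zero locus of a section of an abelian scheme of relative dimension $2g$. So its components have dimension at least $3g-3+s+n-2g=d$. On $V$ the functions $x,y$ are determined by $x(\tau_1)=y(\tau_1)=1$, and we set
$$f=\bigl(x(\tau_2),y(\tau_2),\dots,x(\tau_n),y(\tau_n)\bigr):V\to(\C^*)^d .$$
Number the points $t_j$ on each curve through $\qq$ once and for all. Then distinct curves give distinct points in one fiber of $f$.

If $\qq$ and the curve are real, complex conjugation fixes each $\tau_i$. It permutes the $t_j$ by an involution $\sigma$ with $v_{\sigma(j)}=v_j$. So the curve gives a real point of $V$ for the real structure twisted by $\sigma$. The map $f$ is real for this structure.

\subsection{The differential of $f$}
Cotangent vectors to $\M_{g,s+n}$ are quadratic differentials $q$ on $\Sigma$ with at most simple poles at the marked points. We normalize the pairing so that moving a marked point $p$ with velocity $\xi$ gives $\Res_p(q\xi)$. Pull-back under a forgetful map is the inclusion of spaces of quadratic differentials. The following variational formulas are standard.

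\begin{lem}\label{var}
Let $\alpha$ be a holomorphic form on $\Sigma$. Let $\eta$ be a form whose only poles are simple poles at $\tau_i$ and $\tau_1$, with residues $1$ and $-1$. On the Zariski tangent space of $V$ we have
$$\omega_1\alpha=\omega_2\alpha=0,\qquad d\log x(\tau_i)=\omega_1\eta,\qquad d\log y(\tau_i)=\omega_2\eta .$$
If $\omega_1,\omega_2$ have no common zero, the covectors $\omega_1\alpha,\omega_2\alpha$ span a space of dimension $2g$.
\end{lem}
\begin{proof}
Represent a tangent vector by a Beltrami differential $\mu$ vanishing near the marked points. The first variation $\chi$ of $\log x$ is a smooth function on $\Sigma$ with $\bar\partial\chi=\mu\omega_1$ and $\chi(\tau_1)=0$. By Stokes' formula, the pairing of $\mu$ with $\omega_1\eta$ equals $\sum_p\chi(p)\Res_p\eta=\chi(\tau_i)$. For the same reason its pairing with $\omega_1\alpha$ is zero. The argument for $y$ is identical.

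Suppose that $\omega_1\alpha+\omega_2\alpha'=0$. Then $\alpha=\lambda\omega_2$ and $\alpha'=-\lambda\omega_1$ for a meromorphic function $\lambda$. It has no poles, since $\omega_1,\omega_2$ have no common zero. It vanishes at each $t_j$, since one of these forms has a pole there. So $\lambda=0$.
\end{proof}

Let $V^\circ\subset V$ be the open set where these covectors span a space of dimension $2g$. It is smooth of dimension $d$. The curves through $\qq$ give points of $V^\circ$. Since $\qq$ is generic, $f$ is \'etale at these points, and no non-zero holomorphic form on $\Sigma$ vanishes at $g$ of the $\tau_i$.

\subsection{An affine model}\label{model}
Assume that $s\ge2g+4$, and put $m=2g+3$. Then $n-m=s-g-4\ge g$. The space $\M_{g,m}$ is a fine moduli space of dimension $5g$. We regard it as parameterizing $(\Sigma,\tau_1,\dots,\tau_m)$. Cover it by finitely many real affine open sets $T$, over each of which there is a real basis $\alpha_1,\dots,\alpha_g$ of holomorphic forms.

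Let $T_1,T_2,Z$ be the preimages of $T$ in $\M_{g,m+1}$, $\M_{g,m+2}$, $\M_{g,s+n}$. They are affine. Choose real regular families of forms $\eta_p$ with simple poles at $p$ and $\tau_1$ and residues $1$ and $-1$. We do this over $T$ for $p=\tau_2,\dots,\tau_m$, and over $T_1$ for the additional marked point. Such families exist because the bases are affine. Fix also a real closed embedding of $T_2$ in an affine space. \emph{All these choices depend only on $g$.}

Let $\ppp=\{t_1,\dots,t_s,\tau_{m+1},\dots,\tau_n\}$. Each ordered pair of distinct elements of $\ppp$ gives a forgetful map $Z\to T_2$. Together these maps embed $Z$ as a closed subvariety of an affine space with at most $Cs^2$ coordinates $z$. Its ideal is generated in degree at most $C$, by the equations of $T_2$ and the compatibility conditions between the pairs.

On $V\cap Z$ we can write
\begin{equation}\label{udef}
\omega_1=\sum_ja_j\eta_{t_j}+\sum_{l=1}^gu_l\alpha_l,\qquad
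\omega_2=\sum_jb_j\eta_{t_j}+\sum_{l=1}^gu_{g+l}\alpha_l .
\end{equation}
We use the $2g$ regular functions $u_l$ as additional coordinates.

\begin{prop}\label{affine}
Let $S\subset V^\circ\cap Z$ be a set of points given by real curves through $\qq$, all with the same involution $\sigma$. There is an open set $V'\subset V^\circ\cap Z$ containing $S$, and a closed embedding of $V'$ in an affine space, real for the twisted structure, such that $(V',f)$ has complexity at most $s^C$. The coordinates of this embedding are ratios of polynomials of degree at most $s^C$ in $z$ and $u$.
\end{prop}
\begin{proof}
Since $\sum a_j=0$, we have
$$\omega_1\eta_{\tau_i}=\sum_ja_j\bigl(\eta_{t_j}\eta_{\tau_i}-\eta_{\tau_2}\eta_{\tau_3}\bigr)+\sum_lu_l\,\alpha_l\eta_{\tau_i}.$$
In each bracket the double poles at $\tau_1$ cancel. So each bracket, and each $\alpha_l\eta_{\tau_i}$, is the pull-back of a regular $1$-form on $T_2$, taken from a finite list which depends only on $g$. By Lemma~\ref{var}, $d\log x(\tau_i)$ is therefore the restriction of a polynomial form $\theta_i^x$ of degree at most $C$ in $z,u$. The integers $a_j$ enter only as coefficients. The same reasoning gives forms $\theta_i^y$, and applies to the covectors $\omega_1\alpha_l$ and $\omega_2\alpha_l$.

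Consider three families of polynomial $1$-forms of degree at most $C$.
\begin{enumerate}
\item The differentials of the equations of $Z$.
\item The $2g$ forms representing $\omega_1\alpha_l$ and $\omega_2\alpha_l$.
\item The contractions $\iota_\xi d\theta^x_i$ and $\iota_\xi d\theta^y_i$ for $m<i\le m+g$. Here $\xi$ is a vector field moving only $\tau_i$, taken from a fixed finite set generating the vertical vector fields of $T_1\to T$.
\end{enumerate}
All of them vanish on $V^\circ\cap Z$. For the third family this holds because $\xi$ is tangent to $V^\circ$ and the restrictions of $\theta_i^x,\theta_i^y$ are closed.

The first two families involve only $dz$. They cut out a $d$-dimensional subspace in the $z$-directions exactly at the points of $V^\circ$. In $\iota_\xi d\theta_i^x$ the coefficient of $du_l$ is $-\alpha_l(\xi)$, and similarly for $y$. At the points of $S$ the matrix of values of the $\alpha_l$ at $\tau_{m+1},\dots,\tau_{m+g}$ is invertible. So there the third family expresses $du$ through $dz$. Hence the three families span the conormal space at every point of $S$.

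The twisted real structure conjugates and permutes the coordinates. A linear change makes it standard. Replace the forms of the three families by their real and imaginary parts, and the forms $\theta_i^x,\theta_i^y$ by their real parts.

Let $\Theta_1$ be a generic real combination of the minors expressing that the first two families have the above rank. Next take generic real combinations of the forms of all three families, as many as the codimension. Let $\Theta_2$ be a generic real combination of their maximal minors. The polynomial $\Theta=\Theta_1\Theta_2$ has degree at most $Cs^2$ and does not vanish on $S$.

Put $V'=V\cap Z\cap\{\Theta\ne0\}$. Add the coordinate $z_0=1/\Theta$ and the conormal form $d(z_0\Theta)$. This is the required embedding.
\end{proof}

\section{Statement of the main theorems}\label{sstate}
\subsection{An upper bound for all configurations}
Below, \emph{generic} means outside a proper Zariski closed set. In particular, no assumption is made on the relative position or the signs of the points.

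\begin{thm}\label{main}
For every $g\ge0$ there is a constant $C$ with the following property. Let $\Delta$ be a convex lattice polygon with $s$ boundary lattice points, lattice width $w$ and area $A/2>0$. Then for every generic configuration $\qq\subset\rtor$ of $s+g-1$ points and every integer $0\le k\le s-g-4$,
$$\nr(g,\Delta,\qq)\le s^{Cs}A^{Cg}\,4^{k^2}w^{-k}\,\ncl(g,\Delta).$$
\end{thm}

In genus zero the area disappears from the estimate, and we get a necessary condition for maximality.

\begin{cor}\label{genus0}
If $s\ge5$ and the enumerative problem for rational curves with Newton polygon $\Delta$ is maximal, then $\log w\le C\sqrt{s\log s}$ with an absolute constant $C$.
\end{cor}

\subsection{Smooth surfaces}
\begin{thm}\label{smooth}
Fix $g\ge0$, and let $P_r$ be the smooth polygon of Example~\ref{fib}. Then $\ncl(g,P_r)\to\infty$ as $r\to\infty$. For all sufficiently large $r$ and every generic real configuration $\qq$,
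$$\nr(g,P_r,\qq)\le\ncl(g,P_r)^{0.99}.$$
In particular, in every genus the enumerative problem is non-maximal for infinitely many smooth polarized toric surfaces.
\end{thm}

\section{Proof of the main theorems}\label{sproof}
\subsection{A compactification}
We keep the notation of Section~\ref{model}. Let $V'$ be any open subset of $V^\circ\cap Z$.

Embed $T$ in an affine space. Let $\bar T$ be its projective closure and $H$ the hyperplane class. Embed the universal curve over $T$ in $T\times\pp^b$. Let $\bar Z$ be the closure of $Z$ in $\bar T\times(\pp^b)^{\ppp}$, and let $L_p$ be the hyperplane class of the factor indexed by $p\in\ppp$.

Let $\bar V$ be the normalization of the closure of $V'$ in $\bar Z\times\pp^{2g}$, where the last factor has affine coordinates $u$. Denote the hyperplane class of that factor by $H'$. Put
$$\Lambda_0=H+\sum_pL_p,\qquad\Lambda=\Lambda_0+H'.$$
All these classes are nef, and $\Lambda$ is ample on $\bar V$. Intersection numbers are summed over the components of $\bar V$, and generic choices are made so as to be valid at the generic point of each component.

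\begin{lem}\label{classes}
We have $\Lambda^d\le s^{Cs}\Pi^{Cg}$. Moreover, there is $K\le(s^s\Pi)^C$ such that $x(\tau_i)$ is a ratio of two sections of a line bundle on $\bar V$ of class
\begin{equation}\label{xclass}
C\sum_j|a_j|L_{t_j}+2XL_{\tau_i}+KH .
\end{equation}
The same holds for $y(\tau_i)$, with $b_j,Y$ in place of $a_j,X$. For $i\le m$ the term $L_{\tau_i}$ is omitted.
\end{lem}
\begin{proof}
For $g=0$ the base $T$ is a point, and we may take $\bar V=(\pp^1)^{\ppp}$. If $\tau_1=\infty$, then $x(\tau)=\prod(\tau-t_j)^{a_j}$, and both claims are clear. Let $g>0$.

\emph{Step 1: crude equations.} We show that for some $D\le(s\Pi)^C$, near the generic points of $V'$, the locus $V$ is cut out in $Z$ by sections of $D\Lambda_0$, and that the functions $f_i$ and $u_l$ are ratios of such sections.

Write $\sum a_jt_j=D_+-D_-$ with $D_\pm$ effective and disjoint, of degree $X$. Take $e=CX$ so large that forms of degree $e$ on $\pp^b$ restrict onto $H^0(\Sigma,\mathcal O(e))$, and $\mathcal O(e)(-D_-)$ is non-special and base point free. Let $F,F'$ be forms of degree $e$ whose restrictions generate $\mathcal O(e)(-D_-)$, with $F(\tau_1)\ne0$.

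Then $D_+-D_-$ is principal if and only if there are forms $G,G'$ of degree $e$, vanishing on $D_+$, such that
\begin{equation}\label{lin}
GF'=G'F\ \text{ on }\Sigma,\qquad G(\tau_1)=F(\tau_1).
\end{equation}
In that case $x=G/F$. The first equation of \eqref{lin} says that $GF'-G'F$ vanishes at $\tau_1$ to order greater than $2e\deg\Sigma$.

So all conditions are linear in the coefficients of the forms, with at most $(s\Pi)^C$ equations and unknowns. They involve derivatives of order at most $C\Pi$ of monomials at marked points. Compute these derivatives in a generic affine chart, along a generic vertical rational vector field of bounded degree. They are then rational functions of degree at most $C\Pi$.

The conditions of vanishing on $D_-$ have constant rank. So Cramer's rule, with generic values of the free unknowns, gives $F,F'$ with coefficients of degree at most $(s\Pi)^C$. The homogeneous system associated with the conditions on $G,G'$ also has constant rank, because its solutions are the pairs of forms vanishing on $\Sigma$. Hence solvability is expressed by the vanishing of minors of the augmented matrix, and solutions are again given by Cramer's rule.

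This gives the equations of $V$, the values $x(\tau_i)$, and the values of $\omega_1$ at $\tau_{m+1},\dots,\tau_{m+g}$. The last values determine $u_1,\dots,u_g$ by \eqref{udef}. We treat $y$ in the same way.

\emph{Step 2: the degree.} The variety $\bar Z$ is a component of a subvariety of a product of at most $Cs$ projective spaces of bounded dimension, defined by equations of bounded degree in each factor. So its degree with respect to $\Lambda_0$ is at most $s^{Cs}$. The set $V'$ has codimension $2g$ in $Z$. By Step~1 and B\'ezout's theorem, $\Lambda_0^d\le D^{2g}s^{Cs}$ on $\bar V$.

After enlarging $D$ within the same bound, $D\Lambda_0-H'$ is effective on $\bar V$. Since $(H')^{2g+1}=0$, we obtain $\Lambda^d\le2^dD^{2g}\Lambda_0^d$. This proves the first claim. It follows that the polar divisor of $f_i$ has $\Lambda$-degree at most $D\Lambda^d\le(s^s\Pi)^C$. In particular, this number bounds the order of every pole of $f_i$.

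\emph{Step 3: the poles over $T$.} On the part of $\bar V$ lying over $T$ the curves are smooth. There the divisor of $x(\tau_i)=x(\tau_i)/x(\tau_1)$ is
$$\sum_ja_j\bigl([t_j=\tau_i]-[t_j=\tau_1]\bigr).$$
For $i>m$, a generic skew bilinear form is a section of $L_{t_j}+L_{\tau_i}$ vanishing on $[t_j=\tau_i]$. For $i\le m$, a section of $C(L_{t_j}+H)$ does the same. The product of these sections, raised to the powers $|a_j|$, clears the poles over $T$.

The remaining poles lie over the hyperplane at infinity of $\bar T$. By Step~2 they are cleared by a power of its equation, with exponent at most $(s^s\Pi)^C$. Since $\sum|a_j|=2X$, we arrive at \eqref{xclass}.
\end{proof}

\subsection{The key lemma}
\begin{lem}\label{key}
Let $0\le k\le s-g-4$. Let $h_1,\dots,h_{2k}$ be regular functions on $V'$, where $h_l$ is a ratio of polynomials of degree at most $D_l$ in $z,u$. Then
$$\deg(f_1,\dots,f_{d-2k},h_1,\dots,h_{2k})\le s^{Cs}\,\Pi^{Cg-2}\,w^{-k}\prod_{j=1}^sW_j\prod_{l=1}^{2k}D_l .$$
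\end{lem}
\begin{proof}
If $d$ functions are ratios of sections of nef line bundles, the degree of the map they define is at most the intersection number of these bundles. Indeed, after resolving the pencils, each bundle is the sum of a nef moving part and an effective divisor.

Each coordinate $z$ is a ratio of sections of $C\Lambda$, since it comes from a fixed regular function on $T_2$. So $h_l$ is a ratio of sections of $s^CD_l\Lambda$. For $f_1,\dots,f_{d-2k}$ we use Lemma~\ref{classes}. These functions are $x(\tau_i)$ and $y(\tau_i)$ for $2\le i\le n-k$.

Expand the product of their classes into at most $s^{Cs}$ monomials in $H$ and the $L_p$, choosing one summand from each factor. The intersection number of any such monomial with $\Lambda^{2k}$ is at most $\Lambda^d$. It remains to estimate the coefficient of a non-zero monomial.

Only the points of
$$\ppp_k=\{t_1,\dots,t_s,\tau_{m+1},\dots,\tau_{n-k}\}$$
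occur. Give $L_{t_j}$ the weight $W_j$, give $L_{\tau_i}$ the weight $\Pi$, and give $H$ the weight $K\Pi$. All weights lie between $w$ and $2K\Pi$. In the class of $x(\tau_i)$, each coefficient is at most $C/Y$ times the corresponding weight. For $y(\tau_i)$ the factor is $C/X$. So the coefficient of a monomial is at most $C^s\,\Pi^{-(n-1-k)}$ times the product of the weights of its $2(n-1-k)$ factors.

Let $I\subset\ppp_k$ be the set of points occurring in the monomial. The monomial is pulled back from a variety of dimension $5g+\#I$. So if it is non-zero, it has at most $5g$ factors beyond one copy of $L_p$ for each $p\in I$. These extra factors contribute at most $(2K\Pi)^{5g}$.

On the other hand, $\#I\le2(n-1-k)$. Hence the number of points of $\ppp_k$ outside $I$ is at least
$$(s+n-m-k)-2(n-1-k)=k-3g .$$
Each of them has weight at least $w$. Therefore the product of the weights over $I$ is at most $w^{3g-k}\,\Pi^{n-m-k}\prod W_j$. Altogether the coefficient is at most
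$$C^s(2K\Pi)^{5g}\,w^{3g-k}\,\Pi^{1-m}\prod_jW_j .$$
Since $1-m=-2-2g$ and $w\le\Pi$, the lemma follows.
\end{proof}

Take $k=0$ and $V'=V^\circ\cap Z$, and sum over the charts $T$. For $s\ge2g+4$ we obtain a bound for the complex count,
\begin{equation}\label{upper}
\ncl(g,\Delta)\le s^{Cs}\,\Pi^{Cg-2}\prod_jW_j .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
If $s<2g+4$, then $k<g$ and $w^k\le(19A)^g$. If $w<3gs^3$, then $w^k\le s^{Cs}$. In both cases the theorem follows from $\nr\le\ncl$. So we assume that $s\ge2g+4$ and $w\ge3gs^3$.

Divide the real curves through $\qq$ into classes according to the involution $\sigma$ and a chart $T$ containing the corresponding point of $\M_{g,m}$. There are at most $C\cdot s!$ classes. Let $S$ be one of them.

Apply Proposition~\ref{affine}, and then Lemma~\ref{rolle} with $\kappa=2k$. The resulting functions $h_l$ are ratios of polynomials of degree at most $D_l=2^ls^C$ in $z,u$. We have
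$$2^{2k}\prod_{l=1}^{2k}D_l\le s^{Cs}\,4^{k^2}.$$
By Lemma~\ref{key}, after summing over the classes,
$$\nr(g,\Delta,\qq)\le s^{Cs}\,\Pi^{Cg-2}\,4^{k^2}w^{-k}\prod_jW_j .$$
Lemma~\ref{basis} and Proposition~\ref{lower} give
$$\prod_jW_j\le5^s\prod_jw(v_j)\le s^{Cs}\,\Pi^{2+g}\,\ncl(g,\Delta).$$
Combine the last two inequalities and use $\Pi\le19A$. \qed

\subsection{Proof of Corollary \ref{genus0} and Theorem \ref{smooth}}
For the corollary, take $k=\min(\lfloor\frac14\log_2w\rfloor,\,s-4)$. Then $4^{k^2}\le w^{k/2}$, so maximality and Theorem~\ref{main} give $w^{k/2}\le s^{Cs}$. If $k=s-4$, this means $w\le s^C$. Otherwise it means $(\log w)^2\le Cs\log s$. Either bound implies the claim.

Now let $\Delta=P_r$. Recall that $s=2r+2$ and $0.694<\log_2\varphi<0.695$. By Lemma~\ref{fibw},
$$\log_2w\ge0.347\,r-1,\qquad\log A=O(r).$$
For large $r$ Proposition~\ref{lower} applies, and it shows that $\ncl(g,P_r)\to\infty$. By \eqref{upper} and Lemmas~\ref{basis} and~\ref{fibw},
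$$\log_2\ncl(g,P_r)\le1.39\,r^2+O(r\log r).$$
Apply Theorem~\ref{main} with $k=\lfloor0.08\,r\rfloor$. Since
$$2\cdot0.08^2-0.08\cdot0.347=-0.01496,$$
we obtain
$$\nr(g,P_r,\qq)\le2^{-0.01496\,r^2+O(r\log r)}\;\ncl(g,P_r).$$
The implied constants depend only on $g$. As $0.01496>0.01\cdot1.39$, the right-hand side is at most $\ncl(g,P_r)^{0.99}$ for all large $r$. \qed

\end{document}
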